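\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathcal R}
\newcommand{\WW}{\mathcal W}
\newcommand{\AZ}{\mathcal A}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\XX}{\mathcal X}
\newcommand{\ve}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sech}{\operatorname{sech}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Riesz capacities and small deformations]{Riesz capacities of non-integer homogeneity and small deformations of compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<s<d$ be non-integer. We show that every compact set in $\R^d$ can be moved by a diffeomorphism, as close to the identity in $C^1$ as one wishes, so that its capacity $\gamma_s$ for the Riesz kernel $x/|x|^{s+1}$ becomes comparable to its non-linear capacity $\dot C_{\frac23(d-s),\frac32}$. A set is null for the latter capacity if and only if its generic $C^1$ image is null for $\gamma_s$. There is no restriction on the set or on the codimension. The conjecture that no deformation is needed is shown to be equivalent to a single inequality: doubling one coordinate does not decrease $\gamma_s$ by more than a constant factor.
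\end{abstract}

\maketitle

\section{Introduction}

This paper compares the capacity $\gamma_s$ of the $s$-dimensional Riesz kernel with the capacity $\dot C_{\frac23(d-s),\frac32}$ of non-linear potential theory. We treat arbitrary compact sets in $\R^d$ and all non-integer $s\in(0,d)$, at the price of a small deformation of the set.

We begin with the notation. Let $K(x)=x/|x|^{s+1}$. For a measure $\mu$ and $\delta>0$, put
$$\RR\mu(x)=\int K(x-y)\,d\mu(y),\qquad \RR_\delta\mu(x)=\int_{|x-y|>\delta}K(x-y)\,d\mu(y).$$
The densities and the Wolff energy of $\mu$ are
$$\Theta_\mu(x,r)=\frac{\mu(B(x,r))}{r^s},\qquad \WW(\mu)=\int\!\!\int_0^\infty\Theta_\mu(x,r)^2\,\frac{dr}r\,d\mu(x).$$
For a compact set $E$, the capacity $\gamma_s(E)$ is the supremum of $|\langle T,1\rangle|$ over the distributions $T$ supported on $E$ with $\|K*T\|_\infty\le1$. We abbreviate $\dot C_{\frac23(d-s),\frac32}$ to $\dot C$. By Wolff's inequality \cite[Chapter 4]{AH},
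\begin{equation}\label{eqwolff}
\dot C(E)\approx\sup_\mu\frac{\mu(E)^{3/2}}{\WW(\mu)^{1/2}},
\end{equation}
where $\mu$ runs over the non-zero finite positive measures on $E$.

The work of Mateu, Prat and Verdera \cite{MPV} led to the conjecture that
\begin{equation}\label{eqconj}
\gamma_s(E)\approx\dot C(E)\qquad\text{for all compact }E\subset\R^d
\end{equation}
whenever $s$ is not an integer.

Let $\XX$ be the set of bilipschitz $C^1$ diffeomorphisms of $\R^d$, with the distance $|\phi(0)-\psi(0)|+\|D\phi-D\psi\|_\infty$. It is an open subset of a Banach space, and so it is a Baire space. The main result is the following.

\begin{theorem}\label{teomain}
Let $s\in(0,d)$ be non-integer. There are constants $C$ and $N$, depending only on $s$ and $d$, such that the following holds for every compact set $E\subset\R^d$.
\begin{itemize}
\item[(a)] For each $0<\ve\le1/2$ there is $\phi\in\XX$ with $\|D\phi-\Id\|_\infty\le\ve$ and
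$$C^{-1}\,\dot C(E)\le\gamma_s(\phi(E))\le C\,\ve^{-N}\,\dot C(E).$$
\item[(b)] If $\dot C(E)=0$, then $\gamma_s(\phi(E))=0$ for all $\phi$ in a dense $G_\delta$ subset of $\XX$. If $\dot C(E)>0$, then $\gamma_s(\phi(E))>0$ for all $\phi\in\XX$.
\end{itemize}
\end{theorem}

Eiderman, Nazarov and Volberg \cite{ENV1} proved that $\gamma_s\gtrsim\dot C$ for all $0<s<d$. Also, \eqref{eqwolff} shows that a bilipschitz map changes $\dot C$ by at most a bounded factor. Hence the new assertions in the theorem are the upper bounds.

The conjecture \eqref{eqconj} was proved for $0<s<1$ in \cite{MPV}, by a curvature argument. For $d-1<s<d$, Reguera and Tolsa \cite{RT} proved it for uniformly disconnected sets, and Jaye, Nazarov, Reguera and Tolsa \cite{JNRT} then proved it for all compact sets. Both papers use the maximum principle of \cite{ENV2}, which is not available for $s<d-1$. In the range $1<s<d-1$, the published cases of \eqref{eqconj} that we know of concern special sets, mainly Cantor sets of corner type \cite{MT,T3,EV}. The solution of the David--Semmes problem in higher codimension announced in \cite{O} deals with Ahlfors regular measures of integer dimension, and does not apply here.

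Theorem \ref{teomain} rests on an estimate for measures. It is a counterpart of the main theorem of \cite{RT}, with no condition on the support or on the codimension, in which one Riesz transform is replaced by finitely many. We write $A\mu$ for the image of $\mu$ under a linear map $A$.

\begin{theorem}\label{teomeas}
Let $s\in(0,d)$ be non-integer. There are an integer $N\ge1$, a finite set $V$ of unit vectors and $\ve_0\in(0,1/N]$ with the following property. For $0<\ve\le\ve_0$, let
$$\AZ_\ve=\bigl\{(\Id+j\ve\,e\otimes e)^{1/2}:\ e\in V,\ j=0,1,\dots,N\bigr\}.$$
Then every finite measure $\mu$ with $\sup_{x,r}\Theta_\mu(x,r)<\infty$ satisfies
$$\ve^{2N}\,\WW(\mu)\lesssim\sum_{A\in\AZ_\ve}\ \sup_{\delta>0}\|\RR_\delta(A\mu)\|^2_{L^2(A\mu)}\lesssim\WW(\mu).$$
\end{theorem}

Again the right hand inequality is known \cite{ENV1}. The closest earlier result to the left hand one is due to Jaye, Nazarov and Tolsa \cite{JNT}. They obtained a Wolff energy bound from square functions built on the kernels $x\,\varphi(|x|)$ with $\varphi$ compactly supported. A linear change of variables in $K$ only produces homogeneous kernels, and so a different argument is needed here.

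Theorem \ref{teomain} does not prove \eqref{eqconj}, because its constant blows up as $\ve\to0$. The next result identifies exactly what is missing. Let $S(x_1,\dots,x_d)=(2x_1,x_2,\dots,x_d)$.

\begin{coro}\label{coro}
Let $s\in(0,d)$ be non-integer.
\begin{itemize}
\item[(a)] The comparability \eqref{eqconj} holds if and only if there is a constant $C$ such that $\gamma_s(E)\le C\,\gamma_s(S(E))$ for all compact $E$.
\item[(b)] The capacities $\gamma_s$ and $\dot C$ have the same compact null sets if and only if $\gamma_s(S(E))=0$ implies $\gamma_s(E)=0$ for all compact $E$.
\end{itemize}
\end{coro}

In \cite{MPV} and \cite{T2}, bilipschitz invariance of a capacity is deduced from a metric description of it. The corollary goes in the opposite direction.

To prove Theorem \ref{teomeas} we symmetrize over triples of points, as Melnikov and Verdera did for the Cauchy kernel \cite{MV}. We take the symmetrization of the $3$-dimensional Riesz kernel and divide it by the power $s-3$ of the area of the triangle. The result is not pointwise positive. However, it is a sum of three kernels, each positive definite in two of the variables. This gives control of the square function of Chousionis, Prat and Tolsa \cite{CPT}. The singularity created on collinear triples is handled by a counting argument.

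The difficulty in passing from measures to sets is that the extremal measure for $\gamma_s(\phi(E))$ depends on $\phi$, and the measures for different maps may be mutually singular. We first split any set into boundedly many pieces, each of which has small capacity after one of the maps in $\AZ_\ve$. This is done by a variational argument of the kind used in \cite[Chapter 4]{T4} and \cite{ENV2}. Since the pieces may be interlaced, a single map can serve only one of them. So we serve a large piece, pass to smaller scales on what is left, and repeat. The scales are selected by an almost extremal potential for $\dot C(E)$.

The plan is as follows. Section 2 lists the known results that we use. Sections 3 and 4 contain the counting argument and the positivity argument, and Section 5 the proof of Theorem \ref{teomeas}. In Section 6 we obtain the splitting and Corollary \ref{coro}. The deformation is constructed in Section 7, and Section 8 concludes the proof of Theorem \ref{teomain}.

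\section{Preliminaries}

From now on $s\in(0,d)$ is not an integer, and the implicit constants depend only on $s$ and $d$. Measures are positive and balls are open unless stated otherwise. We write $\|\tau\|$ for the total variation of a signed measure $\tau$.

\subsection{About the non-linear capacity}

Let $\beta=(d+2s)/3$ and $If(x)=\int|x-y|^{-\beta}f(y)\,dy$. Then \cite[Chapter 2]{AH}
\begin{equation}\label{eqdual}
\dot C(E)=\inf\Bigl\{\int f^{3/2}\,dx:\ f\ge0,\ If\ge1\text{ on }E\Bigr\}.
\end{equation}
Let $E$ be compact and $\eta>0$. By monotone convergence and compactness, there is a bounded, compactly supported $f\ge0$ such that
\begin{equation}\label{eqf}
If>1\text{ on }E,\qquad\int f^{3/2}\,dx\le\dot C(E)+\eta.
\end{equation}
Since $If$ is continuous, all small closed neighborhoods of $E$ have capacity at most $\dot C(E)+\eta$.

\subsection{About the Riesz transform}

Let $\MM$ be the class of Radon measures $\mu$ such that $\Theta_\mu\le1$ everywhere and $\|\RR_\delta(g\mu)\|_{L^2(\mu)}\le\|g\|_{L^2(\mu)}$ for all $g$ and all $\delta>0$. It is stable under restriction to Borel sets. For $F\subset\R^d$, put
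$$\Gamma(F)=\sup_{\mu\in\MM}\mu(F),$$
where outer measure is used if $F$ is not Borel. The set function $\Gamma$ is monotone, countably subadditive and translation invariant, and $\Gamma(B(x,r))\le r^s$.

The following theorem is due to Tolsa \cite{T1} for analytic capacity, to Volberg \cite{V} for $s=d-1$, and to Prat \cite{P} in general. See also \cite{ENV1} for the equivalence of the various capacities defined by positive measures.

\begin{theorem}\label{teoprat}
For every compact set $F$ we have $\gamma_s(F)\approx\Gamma(F)$.
\end{theorem}

For a finite signed measure $\tau$, let
$$\NN\tau(z)=\sup_{\delta>0}|\RR_\delta\tau(z)|+\sup_{r>0}\Theta_{|\tau|}(z,r).$$
Then
\begin{equation}\label{eqweak}
\Gamma(\{\NN\tau>\lambda\})\lesssim\|\tau\|/\lambda\qquad\text{for all }\lambda>0.
\end{equation}
For the first term of $\NN\tau$, this is the weak type estimate of Nazarov, Treil and Volberg for maximal singular integrals (\cite{NTV}, \cite[Chapter 2]{T4}), applied to each $\mu\in\MM$. For the second term it follows from the $5r$-covering theorem.

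\subsection{Differences of densities}

The assumption that $s$ is not an integer enters only through the next theorem, from \cite{CPT}.

\begin{theorem}\label{teocpt}
For every Radon measure $\mu$ in $\R^d$,
$$\WW(\mu)\approx\int\!\!\int_0^\infty|\Theta_\mu(x,r)-\Theta_\mu(x,2r)|^2\,\frac{dr}r\,d\mu(x).$$
\end{theorem}

\subsection{The operators $T_\Omega$}

We call a measure \emph{nice} if it is finite and has a bounded density with respect to Lebesgue measure. For such a measure, $\WW(\mu)<\infty$ and $\sup_x\int|x-y|^{-s}d\mu(y)<\infty$. Given an odd Lipschitz function $\Omega$ on the unit sphere, scalar or vector valued, set
$$T_\Omega\mu(x)=\int\Omega\Bigl(\frac{x-y}{|x-y|}\Bigr)\frac{d\mu(y)}{|x-y|^s}.$$
We write $T_\alpha$ when $\Omega$ is the monomial $\omega^\alpha$, with $|\alpha|$ odd.

\section{Counting thin triangles}

For a triple $(x,y,z)$, let $\ell_1\le\ell_2\le\ell_3$ be the side lengths of the triangle that it spans. Put
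$$\Delta=|(y-x)\wedge(z-x)|,\qquad h=\Delta/\ell_3.$$
Thus $\Delta$ is twice the area and $h$ is the smallest height. Note that $h\le\ell_1$ and $\ell_2\ge\ell_3/2$.

\begin{lemma}\label{lemtri}
If $\mu$ is nice, then
\begin{equation}\label{eqtri1}
\iiint\bigl(\ell_3^{-2s}+\ell_1^{1-s}\ell_3^{-1-s}\bigr)\,d\mu^3\lesssim\WW(\mu).
\end{equation}
If moreover $s>3$, then
\begin{equation}\label{eqtri2}
\iiint h^{2-s}\,\ell_1^{-1}\,\ell_3^{-1-s}\,d\mu^3\lesssim\WW(\mu).
\end{equation}
\end{lemma}

\begin{proof}
Put $C_1=3\sqrt d$ and $w(t)=\|\Theta_\mu(\cdot,C_1t)\|_{L^2(\mu)}$. Then $\sum_{t\in2^{\mathbb Z}}w(t)^2\lesssim\WW(\mu)$. For $0<\rho\le r\le R$, let $Z(\rho,r,R)$ be the set of triples such that
$$R/4\le|x-y|,\,|x-z|\le R,\qquad|y-z|\le r,\qquad\Delta\le\rho R.$$
We claim that
\begin{equation}\label{eqcount}
\mu^3(Z(\rho,r,R))\lesssim r\,\rho^{s-1}R^s\,w(\rho)\,w(R).
\end{equation}

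Fix $x$, and partition $\R^d$ into cubes of side $\rho$. Write $P\sim P'$ if $(x,y,z)\in Z(\rho,r,R)$ for some $y\in P$ and $z\in P'$. This relation is symmetric.

Suppose that $P$ is related to some cube, and fix $y_0\in P$ with $|x-y_0|\ge R/4$. Every triple $(x,y,z)\in Z(\rho,r,R)$ with $y\in P$ satisfies
$$|(y_0-x)\wedge(z-x)|\le(1+\sqrt d)\rho R.$$
So $z$ lies within distance $C\rho$ of the line through $x$ and $y_0$, and within distance $Cr$ of $y_0$. Therefore $P$ is related to at most $Cr/\rho$ cubes. Since $2\mu(P)\mu(P')\le\mu(P)^2+\mu(P')^2$, we get
$$\sum_{P\sim P'}\mu(P)\mu(P')\lesssim\frac r\rho\sum_{P\cap\bar B(x,R)\ne\varnothing}\mu(P)^2\le\frac r\rho\int_{B(x,C_1R)}\mu(B(y,C_1\rho))\,d\mu(y).$$
Integrating in $x$ and using Fubini and Cauchy--Schwarz gives \eqref{eqcount}.

By symmetry, in the integrals of the lemma we may assume that $|y-z|=\ell_1$. Let $r\le R$ be the powers of $2$ with $r/2<\ell_1\le r$ and $R/2<\ell_3\le R$. The triple then lies in $Z(r,r,R)\subset Z(R,R,R)$. So the left side of \eqref{eqtri1} is at most a constant times
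$$\sum_Rw(R)^2+\sum_{r\le R}\frac rR\,w(r)\,w(R)\lesssim\WW(\mu).$$

In \eqref{eqtri2} we have $d\ge4$, and so $h>0$ almost everywhere. Let $\rho\le r$ be the power of $2$ with $\rho/2<h\le\rho$. The triple lies in $Z(\rho,r,R)$. So the integral is at most a constant times
$$\sum_{\rho\le r\le R}\frac\rho R\,w(\rho)\,w(R)=\sum_{\rho\le R}\frac\rho R\Bigl(1+\log_2\frac R\rho\Bigr)w(\rho)\,w(R)\lesssim\WW(\mu).\qedhere$$
\end{proof}

The next estimate is standard, and the argument is that of \cite{MPV,ENV1}. We denote by $\|\Omega\|_{\rm Lip}$ the sum of the supremum norm and the Lipschitz constant of $\Omega$.

\begin{lemma}\label{lemupper}
If $\mu$ is nice, then $\|T_\Omega\mu\|^2_{L^2(\mu)}\lesssim\|\Omega\|_{\rm Lip}^2\,\WW(\mu)$.
\end{lemma}

\begin{proof}
Let $k$ be the kernel of $T_\Omega$. Since $k$ is odd, $3\|T_\Omega\mu\|^2_{L^2(\mu)}$ is the integral with respect to $\mu^3$ of the symmetric function
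$$k(x-y)\cdot k(x-z)+k(y-z)\cdot\bigl(k(y-x)-k(z-x)\bigr).$$
When $|y-z|=\ell_1$, its modulus is at most $C\|\Omega\|^2_{\rm Lip}(\ell_3^{-2s}+\ell_1^{1-s}\ell_3^{-1-s})$. Now apply \eqref{eqtri1}.
\end{proof}

\section{A positive cubic form}

This section is devoted to the following converse of Lemma \ref{lemupper}.

\begin{lemma}\label{lempoly}
There is an integer $N=N(s,d)\ge1$ such that every nice measure satisfies
$$\WW(\mu)\lesssim\sum_{|\alpha|\text{ odd},\ |\alpha|\le2N+1}\|T_\alpha\mu\|^2_{L^2(\mu)}.$$
\end{lemma}

Suppose for the moment that $s>3$. Let $\theta_x,\theta_y,\theta_z$ be the angles of the triangle $(x,y,z)$, and denote them also by $\theta_1\le\theta_2\le\theta_3$. Consider the functions $g\in C^1[0,\pi]$ such that
$$g(0)=0,\qquad g(\pi-\theta)=-g(\theta),\qquad\|g\|_*:=\sup_{0<\theta\le\pi}|g'(\theta)|/\theta<\infty.$$
For such a function and a nice measure $\mu$, define
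$$\Lambda_g(\mu)=\iiint\frac{g(\theta_x)+g(\theta_y)+g(\theta_z)}{\Delta^s}\,d\mu^3.$$
The numerator equals $g(\theta_1)+g(\theta_2)-g(\theta_1+\theta_2)$, and so its modulus is at most $3\|g\|_*\theta_1\theta_2$. Moreover $\theta_1\approx\sin\theta_1=h/\ell_2$ and $\theta_2\approx\sin\theta_2=h/\ell_1$. Hence \eqref{eqtri2} gives
\begin{equation}\label{eqabs}
\iiint\frac{\theta_1\theta_2}{\Delta^s}\,d\mu^3\lesssim\WW(\mu),\qquad|\Lambda_g(\mu)|\lesssim\|g\|_*\,\WW(\mu).
\end{equation}

\begin{lemma}\label{lempos}
Let $s>3$ and $g_0(\theta)=\sin^3\theta\cos\theta$. Then $\Lambda_{g_0}(\mu)\gtrsim\WW(\mu)$ for every nice measure $\mu$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lempoly} using Lemma \ref{lempos}]
Assume first that $s>3$. Let $\chi$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put $g_1(\theta)=g_0(\theta)\,\chi(\delta^{-1}\sin\theta)$. The derivative of $g_0-g_1$ is $O(\sin^2\theta)$ and vanishes when $\sin\theta>2\delta$. Thus $\|g_0-g_1\|_*\lesssim\delta$.

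We can write $g_1=\sin^{s+2}\theta\;q_1(\cos\theta)$, with $q_1$ smooth and odd on $[-1,1]$. For every odd $q$ we have $\|\sin^{s+2}\theta\;q(\cos\theta)\|_*\lesssim\|q\|_{C^1}$. Approximating $q_1$ in $C^1$ by odd polynomials, we see that $g_0$ is a limit in $\|\cdot\|_*$ of functions
$$g(\theta)=\sin^s\theta\;p(\cos\theta),\qquad p(\kappa)=\sum_np_n\kappa^n\text{ an odd polynomial.}$$
By Lemma \ref{lempos} and \eqref{eqabs}, we can fix $p$, depending only on $s$ and $d$, so that $\Lambda_g(\mu)\gtrsim\WW(\mu)$ for all nice $\mu$. Since $\Delta=|x-y||x-z|\sin\theta_x$,
$$\Lambda_g(\mu)=3\iiint\frac{p(\cos\theta_x)}{|x-y|^s|x-z|^s}\,d\mu^3=3\sum_np_n\sum_{|\alpha|=n}\frac{n!}{\alpha!}\,\|T_\alpha\mu\|^2_{L^2(\mu)}.$$
This proves the lemma for $s>3$.

If $s<3$, we apply this case in $\R^d\times\R^3$, with exponent $s+3$, to the product $\mu_L$ of $\mu$ and Lebesgue measure on $(-L,L)^3$. For $\xi\in(-L,L)^3$ and $r\le L$ we have $\mu_L(B((x,\xi),2r))\gtrsim r^3\mu(B(x,r))$. So the Wolff energy of $\mu_L$ with exponent $s+3$, divided by $L^3$, has lower limit at least $c\,\WW(\mu)$ as $L\to\infty$.

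On the other side, consider a kernel
$$k(x,\xi)=x^\alpha\xi^{\alpha'}\,|(x,\xi)|^{-s-3-|\alpha|-|\alpha'|},\qquad|\alpha|+|\alpha'|\text{ odd}.$$
We have $\int|k(x,\xi)|\,d\xi\lesssim|x|^{-s}$ and $\int k(x,\xi)\,d\xi=c_k\,x^\alpha|x|^{-s-|\alpha|}$, where $c_k=0$ unless $|\alpha|$ is odd. So, for $\xi\in(-1,1)^3$, the functions $k*\mu_L(x,L\xi)$ converge boundedly to $c_kT_\alpha\mu(x)$. It follows that
$$(2L)^{-3}\|k*\mu_L\|^2_{L^2(\mu_L)}\longrightarrow c_k^2\,\|T_\alpha\mu\|^2_{L^2(\mu)},$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lempos}]
Write $\Pi_{\sin}$ and $\Pi_{\cos}$ for the products of the sines and of the cosines of the three angles. In any triangle,
$$\sum_i\sin2\theta_i=4\Pi_{\sin},\qquad\sum_i\sin4\theta_i=-32\,\Pi_{\sin}\Pi_{\cos},\qquad\sum_i\cos^2\theta_i=1-2\Pi_{\cos}.$$
Since $g_0=\frac14\sin2\theta-\frac18\sin4\theta$, we obtain
$$\sum_ig_0(\theta_i)=\Pi_{\sin}\,(1+4\Pi_{\cos})=\Pi_{\sin}\sum_i(\cos^2\theta_i+2\Pi_{\cos}).$$
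By \eqref{eqabs}, $\Delta^{-s}\Pi_{\sin}$ is integrable. So, by symmetry,
$$\Lambda_{g_0}(\mu)=3\iiint\Delta^{-s}\,\Pi_{\sin}\,(\cos^2\theta_x+2\Pi_{\cos})\,d\mu^3.$$

Put $\kappa=\cos\theta_x$ and $u=\log|y-x|-\log|z-x|$. The laws of sines and cosines give
$$\sin\theta_y\sin\theta_z=\frac{1-\kappa^2}{2(\cosh u-\kappa)},\qquad\cos\theta_y\cos\theta_z=\sin\theta_y\sin\theta_z-\kappa.$$
In terms of the finite measure $d\mu_x(y)=|y-x|^{-s}d\mu(y)$, we therefore have
\begin{equation}\label{eqQ}
\Lambda_{g_0}(\mu)=\frac32\int\!\!\iint Q(\kappa,u)\,d\mu_x(y)\,d\mu_x(z)\,d\mu(x),
\end{equation}
where
$$Q(\kappa,u)=\kappa\,(1-\kappa^2)^{\frac{3-s}2}\,\frac{1-\kappa\cosh u}{(\cosh u-\kappa)^2}.$$

The key point is that
$$\frac{1-\kappa\cosh u}{(\cosh u-\kappa)^2}=\partial_u^2\log(\cosh u-\kappa)=\sech^2u-\sum_{j\ge1}\frac{\kappa^j}j\,(\sech^ju)''.$$
The function $\sech u=\frac12\int e^{itu}\sech(\pi t/2)\,dt$ is positive definite. Hence so are $\sech^ju$ and $-(\sech^ju)''$. Since $s>3$, the Taylor coefficients of $(1-\kappa^2)^{(3-s)/2}$ are non-negative. Consequently
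$$Q(\kappa,u)=\sum_{n\ge1}\kappa^nq_n(u),$$
where each $q_n$ is positive definite and $q_2=-\sech''$. For each $\lambda<1$ the series converges uniformly for $|\kappa|\le\lambda$ and $u\in\R$.

Fix $x$. As a function of $(y,z)$, $\kappa$ is the scalar product of the unit vectors $\omega_y$ and $\omega_z$ pointing from $x$ to $y$ and to $z$. Likewise, $\kappa^2-1/d$ is the scalar product of the matrices $\omega_y\otimes\omega_y-\Id/d$ and $\omega_z\otimes\omega_z-\Id/d$. Products of positive definite kernels are positive definite. So, for $1/2\le\lambda<1$,
\begin{align*}
\iint Q(\lambda\kappa,u)\,d\mu_x\,d\mu_x&\ge\frac{\lambda^2}d\iint q_2(u)\,d\mu_x\,d\mu_x\\
&=\frac{\lambda^2}{2d}\int_\R\frac{t^2}{\cosh(\pi t/2)}\,\Bigl|\int|y-x|^{-s+it}\,d\mu(y)\Bigr|^2dt.
\end{align*}

We have $|1-\lambda\kappa\cosh u|\le\cosh u-\lambda\kappa$ and $\cosh u-\lambda\kappa\ge\frac12(\cosh u-\kappa)$. Thus
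$$\frac{|Q(\lambda\kappa,u)|}{|x-y|^s|x-z|^s}\le\frac{2\,(1-\kappa^2)^{\frac{3-s}2}}{|x-y|^s|x-z|^s(\cosh u-\kappa)}=4\,\Delta^{-s}\,\Pi_{\sin}.$$
So we may integrate in $x$ and let $\lambda\to1$, by dominated convergence.

Let $F_x(v)=\Theta_\mu(x,e^v)$. By Fubini,
$$\widehat F_x(t):=\int_\R F_x(v)\,e^{itv}\,dv=\frac1{s-it}\int|y-x|^{-s+it}\,d\mu(y).$$
Together with \eqref{eqQ}, this shows that for every $T>0$
\begin{equation}\label{eqlow}
\int\!\!\int_{|t|\le T}t^2\,|\widehat F_x(t)|^2\,dt\,d\mu(x)\le C(T)\,\Lambda_{g_0}(\mu).
\end{equation}

For the high frequencies, note that $F_x(v+b)\ge e^{-sb}F_x(v)\ge0$ for $b>0$. Hence
$$\|F_x(\cdot+b)-F_x\|_2^2=2\|F_x\|_2^2-2\int F_x(v+b)F_x(v)\,dv\le2sb\,\|F_x\|_2^2.$$
If $|t|>T$, the mean of $|1-e^{itb}|^2$ over $0<b<1/T$ is bounded below by an absolute constant. So Plancherel's theorem gives
\begin{equation}\label{eqhigh}
\int\!\!\int_{|t|>T}|\widehat F_x(t)|^2\,dt\,d\mu(x)\lesssim\frac1T\int\|F_x\|_2^2\,d\mu(x)=\frac{\WW(\mu)}T.
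\end{equation}

By Theorem \ref{teocpt}, \eqref{eqlow} and \eqref{eqhigh},
$$\WW(\mu)\lesssim\int\!\!\int_\R|1-2^{it}|^2\,|\widehat F_x(t)|^2\,dt\,d\mu(x)\lesssim C(T)\,\Lambda_{g_0}(\mu)+\frac{\WW(\mu)}T.$$
Since $\WW(\mu)<\infty$, it remains to choose $T$ large.
\end{proof}

\section{Stretched Riesz transforms}

Let $N$ be as in Lemma \ref{lempoly}. Choose a finite set $V$ of unit vectors such that the powers $(e\cdot\omega)^{2N}$, $e\in V$, span the homogeneous polynomials of degree $2N$. Define $\AZ_\ve$ as in Theorem \ref{teomeas}. It has at most $m=(N+1)\,\#V$ elements. If $\ve\le1/N$, each of them satisfies
$$\|A\|\le2,\qquad\|A^{-1}\|\le1,\qquad\|A-\Id\|\le N\ve.$$
For a nice measure $\mu$, put
$$\RR^A\mu(x)=\int K(A(x-y))\,d\mu(y)=\RR(A\mu)(Ax),\qquad J_\ve(\mu)=\sum_{A\in\AZ_\ve}\int|\RR^A\mu|^2\,d\mu.$$

\begin{lemma}\label{lemstretch}
There is $\ve_0\in(0,1/N]$ such that $J_\ve(\mu)\gtrsim\ve^{2N}\WW(\mu)$ for all $0<\ve\le\ve_0$ and all nice $\mu$.
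\end{lemma}

\begin{proof}
Let $\Omega_{e,t}(\omega)=(1+t(e\cdot\omega)^2)^{-(s+1)/2}\,\omega$. If $A=(\Id+j\ve\,e\otimes e)^{1/2}$, then $A^{-1}\RR^A\mu=T_{\Omega_{e,j\ve}}\mu$. By Taylor's formula in $t$,
$$\ve^{-N}\sum_{j=0}^N(-1)^{N-j}\binom Nj\,\Omega_{e,j\ve}(\omega)=c_N\,(e\cdot\omega)^{2N}\omega+\ve\,\Psi_{e,\ve}(\omega).$$
Here $c_N\ne0$, and $\Psi_{e,\ve}$ is odd with $\|\Psi_{e,\ve}\|_{\rm Lip}\lesssim1$.

On the unit sphere, every odd monomial of degree at most $2N+1$ is a linear combination of the components of the functions $(e\cdot\omega)^{2N}\omega$, $e\in V$. So Lemmas \ref{lempoly} and \ref{lemupper} give
$$\WW(\mu)\lesssim\ve^{-2N}J_\ve(\mu)+\ve^2\,\WW(\mu).$$
For small $\ve$ the last term can be absorbed.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{teomeas}]
Denote by $X$ the sum in the statement. The bound $X\lesssim\WW(\mu)$ follows from \cite{ENV1}, because $\WW(A\mu)\approx\WW(\mu)$. For the other bound we may assume that $X<\infty$.

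Let $\mu_\delta$ be the convolution of $\mu$ with normalized Lebesgue measure on $B(0,\delta)$. This measure is nice. For $|v|<\delta$, the size and smoothness of $K$ give
$$|\RR^A\mu_\delta(x+v)-\RR_{10\delta}(A\mu)(Ax)|\lesssim P_\delta(x):=\sum_{j\ge0}2^{-j}\,\Theta_\mu(x,2^j\delta).$$
Also, $\mu_\delta(B(x+v,3r))\ge\mu(B(x,r))$ for $r\ge\delta$. Lemma \ref{lemstretch} applied to $\mu_\delta$ yields
$$\ve^{2N}\int\!\!\int_\delta^\infty\Theta_\mu(x,r)^2\,\frac{dr}r\,d\mu(x)\lesssim X+\|P_\delta\|^2_{L^2(\mu)}.$$
The functions $P_\delta$ are uniformly bounded, and so $\WW(\mu)<\infty$. This implies that $\|\Theta_\mu(\cdot,r)\|_{L^2(\mu)}\to0$ as $r\to0$, and hence that $\|P_\delta\|_{L^2(\mu)}\to0$. Letting $\delta\to0$ finishes the proof.
\end{proof}

\section{A variational argument}

\begin{lemma}\label{lemsplit}
Let $0<\ve\le\ve_0$, and let $B_1,\dots,B_n$ be closed balls such that the balls $2B_j$ are pairwise disjoint. One can choose $A_1,\dots,A_n\in\AZ_\ve$ so that, for each $A\in\AZ_\ve$,
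$$\Gamma\Bigl(\,\bigcup_{j:\,A_j=A}A(50B_j)\Bigr)\lesssim\ve^{-N}\,\dot C\Bigl(\,\bigcup_{j=1}^nB_j\Bigr).$$
\end{lemma}

\begin{proof}
Put $F=\bigcup_jB_j$. Let $r_j$ be the radius of $B_j$, and let $\nu_j$ be normalized Lebesgue measure on $B_j$. Consider the measures $\nu=\sum_jt_j\nu_j$ with $t_j\ge0$. Then $J_\ve(\nu)$ is a cubic polynomial in the $t_j$. By Lemma \ref{lemstretch} and \eqref{eqwolff},
$$J_\ve(\nu)\gtrsim\ve^{2N}\,\|\nu\|^3/\dot C(F)^2.$$
So $\|\nu\|-J_\ve(\nu)$ attains its maximum. From now on $\nu$ is a maximizer. Comparing it with the zero measure, we get $J_\ve(\nu)\le\|\nu\|$, and therefore
\begin{equation}\label{eqmass}
\|\nu\|\lesssim\ve^{-N}\dot C(F).
\end{equation}
Let $\tau_A^1,\dots,\tau_A^d$ be the components of the vector measure $(\RR^A\nu)\,\nu$. By Cauchy--Schwarz, $\|\tau_A^l\|\le\|\nu\|$.

Increasing $t_j$ cannot increase the functional, and so
$$1\le\frac{\partial J_\ve}{\partial t_j}=\sum_{A\in\AZ_\ve}\Bigl(\int|\RR^A\nu|^2\,d\nu_j+2\int\RR^A\nu_j\cdot\RR^A\nu\,d\nu\Bigr).$$
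By Fubini, for each $j$ there is $A=A_j$ such that
\begin{equation}\label{eqEL}
\frac1m\le\int|\RR^A\nu|^2\,d\nu_j+2\sum_{l=1}^d\int|\RR^A\tau_A^l|\,d\nu_j.
\end{equation}

We claim that, for every $z\in A(50B_j)$,
\begin{equation}\label{eqfat}
\sup_{B_j}|\RR^A\nu|\lesssim\NN(A\nu)(z),\qquad\int|\RR^A\tau_A^l|\,d\nu_j\lesssim\NN(A\tau_A^l)(z).
\end{equation}
Let $\tau$ be $\nu$ or $\tau_A^l$, let $x\in B_j$, and put $\delta=300r_j$. Then $|z-Ax|\le\delta/2$. So the contribution to $\RR^A\tau(x)$ of the points $y$ with $|z-Ay|>\delta$ differs from $\RR_\delta(A\tau)(z)$ by at most $C\sup_r\Theta_{|A\tau|}(z,r)$.

The remaining points carry $|\tau|$-mass at most $\delta^s\NN(A\tau)(z)$. For them we use that $|K(A(x-y))|\le|x-y|^{-s}$ and that
$$\sup_y\int|x-y|^{-s}\,d\nu_j(x)\lesssim r_j^{-s}.$$
This gives the second bound in \eqref{eqfat}. It also gives the first one, since $\nu=t_j\nu_j$ on $2B_j$ and $|x-y|\ge r_j$ for $y\notin2B_j$.

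By \eqref{eqEL} and \eqref{eqfat}, at every point of $\bigcup_{j:A_j=A}A(50B_j)$ one of the functions $\NN(A\nu),\NN(A\tau_A^1),\dots,\NN(A\tau_A^d)$ exceeds a constant $c(s,d)>0$. The lemma now follows from \eqref{eqweak} and \eqref{eqmass}.
\end{proof}

Let $E$ be compact and $\eta>0$. For a small $\delta$, take a maximal family of disjoint balls $\bar B(x_j,2\delta)$ centered on $E$, and apply the lemma to the balls $\bar B(x_j,\delta)$. By the remark after \eqref{eqf}, we obtain compact sets $E_A$ such that
\begin{equation}\label{eqdec}
E=\bigcup_{A\in\AZ_{\ve_0}}E_A,\qquad\Gamma(A(E_A))\lesssim\dot C(E)+\eta.
\end{equation}

\begin{proof}[\bf Proof of Corollary \ref{coro}]
The ``only if'' parts follow from the bilipschitz invariance of $\dot C$.

Assume the inequality in (a). Let $\mathcal G$ be the set of invertible linear maps $A$ for which $\gamma_s(E)\le C_A\gamma_s(A(E))$ for all compact $E$. It is closed under composition, and it contains $S$ and the linear similarities. We claim that $\AZ_{\ve_0}\subset\mathcal G$. This is clear if $d=1$, so let $d\ge2$.

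The $d$ maps which double one coordinate belong to $\mathcal G$, and their product is $2\,\Id$. Thus $S^{-1}\in\mathcal G$. Let $O$ run over the rotations of the $(x_1,x_2)$-plane. The singular values of $S^{-1}OS$ are $\lambda,\lambda^{-1},1,\dots,1$, and by continuity $\lambda$ takes every value in $[1,2]$. Hence $\mathcal G$ contains all the diagonal matrices with these entries, in any order. The product of $\lambda\,\Id$ and $d-1$ suitable such matrices is $\operatorname{diag}(\lambda^d,1,\dots,1)$. Conjugating by rotations proves the claim.

Now Theorem \ref{teoprat} and \eqref{eqdec} give
$$\gamma_s(E)\lesssim\sum_A\Gamma(E_A)\le C\sum_A\Gamma(A(E_A))\le C'\,(\dot C(E)+\eta).$$
Letting $\eta\to0$ proves (a).

Under the assumption in (b), the same semigroup argument and inner regularity show that $\Gamma(A(F))=0$ implies $\Gamma(F)=0$, for $A\in\AZ_{\ve_0}$ and $F$ Borel. Let $\dot C(E)=0$. By \eqref{eqdec}, for each $n$ we can write $E=\bigcup_AE_{A,n}$ with $\Gamma(A(E_{A,n}))\le2^{-n}$. The sets $F_A=\limsup_nE_{A,n}$ cover $E$, and $\Gamma(A(F_A))=0$. So $\Gamma(E)=0$.
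\end{proof}

\section{The construction of the deformation}

\subsection{The scales}

Fix a compact set $E$ and $\eta>0$. Let $f$ be as in \eqref{eqf}, and put $d\sigma=f^{3/2}dx$. For $x\in E$ and $k\ge1$, let $\rho_k(x)$ be the smallest radius such that
$$\int_{B(x,\rho_k(x))}|x-y|^{-\beta}f(y)\,dy=\frac12+\frac1{2k}.$$
These radii decrease with $k$. Since $f$ is bounded with compact support and $\beta<d$, they are bounded above, and they are bounded below by some $\rho_*>0$, uniformly in $x$ and $k$. By definition,
\begin{equation}\label{eqann}
\int_{\rho_{k+1}(x)\le|x-y|<\rho_k(x)}|x-y|^{-\beta}f(y)\,dy=\frac1{2k(k+1)}.
\end{equation}
As $3\beta=d+2s$, H\"older's inequality then gives
\begin{equation}\label{eqholder}
\rho_{k+1}(x)^s\lesssim k^3\,\sigma\bigl(B(x,\rho_k(x))\bigr).
\end{equation}

We will construct sets $E=F_1\supset F_2\supset\cdots$, where $F_k$ is the part of $E$ that remains to be treated at step $k$. With $F_k$ we associate
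$$U_k=\bigcup_{x\in F_k}B(x,\rho_k(x)),\qquad r_k(z)=\sup_{x\in F_k}\Bigl(\rho_k(x)-\frac{|z-x|}{100}\Bigr)_+,$$
with $r_k=0$ if $F_k$ is empty. The functions $r_k$ are $\frac1{100}$-Lipschitz and decrease with $k$.

\subsection{The inductive step}

\begin{lemma}\label{lemstep}
There are constants $c_0\in(0,1)$ and $C_0\ge1$, depending only on $s$ and $d$, with the following property. Let $F_k\subset E$ and $0<\ve_k\le\ve_0$, and let $\phi_k$ be a smooth map with $\|D\phi_k-\Id\|_\infty\le1/2$. Then there are a set $F_{k+1}\subset F_k$ and a smooth map $\phi_{k+1}$ such that:
\begin{itemize}
\item[(a)] $\sigma(U_{k+1})\le(1-c_0)\,\sigma(U_k)$.
\item[(b)] $|D\phi_{k+1}-D\phi_k|\le C_0\ve_k$ and $|\phi_{k+1}-\phi_k|\le C_0\ve_k\,r_k$ in $\R^d$.
\item[(c)] Every $2$-Lipschitz map $\phi$ with $|\phi-\phi_{k+1}|\le r_{k+1}$ satisfies
$$\Gamma\bigl(\phi(F_k\setminus F_{k+1})\bigr)\lesssim\ve_k^{-N}k^3\,\sigma(U_k).$$
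\end{itemize}
\end{lemma}

\begin{proof}
Let $F'=\{x\in F_k:\rho_{k+1}(x)\le\rho_k(x)/200\}$. For $x\in F_k\setminus F'$, \eqref{eqholder} gives $\rho_k(x)^s\lesssim k^3\sigma(B(x,\rho_k(x)))$. By the $5r$-covering theorem, every $2$-Lipschitz map $\phi$ satisfies
\begin{equation}\label{eqquick}
\Gamma(\phi(F_k\setminus F'))\lesssim k^3\,\sigma(U_k).
\end{equation}
If $F'$ is empty, we take $F_{k+1}=\varnothing$ and $\phi_{k+1}=\phi_k$. So assume that $F'\ne\varnothing$.

\smallskip
\emph{The large balls.} Take a maximal family of disjoint balls $B(z_i,R_i)$ with $z_i\in F_k$ and $R_i=r_k(z_i)$. It is finite, because $R_i\ge\rho_*$. For each $x\in F_k$ there is $i$ with $|x-z_i|<r_k(x)+R_i$. By the Lipschitz property of $r_k$, this implies
\begin{equation}\label{eqcell}
|x-z_i|\le3R_i,\qquad\rho_k(x)\le r_k(x)\le2R_i.
\end{equation}
Put $D_i=B(z_i,5R_i)$. On $D_i$ we have $R_i/2\le r_k\le2R_i$. So each $D_i$ meets a bounded number of the others. We can therefore color the indices $i$ with a bounded number of colors, in such a way that balls $D_i$ of the same color are disjoint.

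\smallskip
\emph{The small balls.} Put
$$U'=\bigcup_{x\in F'}B(x,\rho_{k+1}(x)),\qquad r'(z)=\sup_{x\in F'}\Bigl(\rho_{k+1}(x)-\frac{|z-x|}{100}\Bigr)_+.$$
Then $U'\subset U_k$, and $r'\ge\rho_*/2$ on $U'$. Take a maximal family of disjoint balls $B_j=B(y_j,\delta_j)$ with $y_j\in U'$ and $\delta_j=r'(y_j)$. As before, the family is finite and the balls $3B_j$ cover $U'$.

For each $j$, choose $x_j\in F'$ with $\rho_{k+1}(x_j)-|y_j-x_j|/100\ge\delta_j/2$. Then choose $i=i(j)$ so that \eqref{eqcell} holds for $x_j$. Since $100\rho_{k+1}(x_j)\le\rho_k(x_j)/2\le R_i$, we have
\begin{equation}\label{eqincl}
50B_j\subset B(x_j,100\rho_{k+1}(x_j))\subset B(z_i,4R_i),\qquad B(x_j,\rho_k(x_j))\subset D_i\cap U_k.
\end{equation}

If $w\in50B_j$ and $|y-x_j|\ge\rho_{k+1}(x_j)$, then $|w-y|\le101|x_j-y|$. By \eqref{eqann} and \eqref{eqincl}, it follows that $I(f\chi_{D_i\cap U_k})\gtrsim k^{-2}$ on $50B_j$. So \eqref{eqdual} gives, for each $i$,
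\begin{equation}\label{eqcapcell}
\dot C\Bigl(\,\bigcup_{j:\,i(j)=i}\bar B_j\Bigr)\lesssim k^3\,\sigma(D_i\cap U_k).
\end{equation}

The map $\phi_k$ is a diffeomorphism of $\R^d$ with $\frac12|x-y|\le|\phi_k(x)-\phi_k(y)|\le\frac32|x-y|$. Let $\widehat B_j=\bar B(\phi_k(y_j),\delta_j/5)$. Then $2\widehat B_j\subset\phi_k(B_j)$, and so the balls $2\widehat B_j$ are disjoint. For each $i$ we apply Lemma \ref{lemsplit} to the balls $\widehat B_j$ with $i(j)=i$. By \eqref{eqcapcell} and the bilipschitz invariance of $\dot C$, we obtain maps $A_j\in\AZ_{\ve_k}$ such that, for all $i$ and all $A\in\AZ_{\ve_k}$,
\begin{equation}\label{eqsuccess}
\Gamma\Bigl(\,\bigcup_{j:\ i(j)=i,\ A_j=A}A(50\widehat B_j)\Bigr)\lesssim\ve_k^{-N}k^3\,\sigma(D_i\cap U_k).
\end{equation}

\smallskip
\emph{The set $F_{k+1}$.} Group the indices $j$ according to the color of $i(j)$ and the map $A_j$. The number of groups is bounded in terms of $s$ and $d$ only. So, for one group $\mathcal J$, the set
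$$G=U'\cap\bigcup_{j\in\mathcal J}3B_j$$
satisfies $\sigma(G)\ge c_0\,\sigma(U')$. Let $A$ be the map of this group, and let $\mathcal I$ be the set of indices $i$ which have its color. Define
$$F_{k+1}=\{x\in F':\ B(x,\rho_{k+1}(x))\cap G=\varnothing\}.$$
Then $U_{k+1}\subset U'\setminus G$, and (a) follows.

\smallskip
\emph{The map $\phi_{k+1}$.} Let $\zeta_i$ be a smooth function supported in $D_i$ and equal to $1$ on $B(z_i,4R_i)$, with $0\le\zeta_i\le1$ and $|\nabla\zeta_i|\lesssim1/R_i$. Set
$$\phi_{k+1}=\phi_k+\sum_{i\in\mathcal I}\zeta_i\,(A-\Id)\bigl(\phi_k-\phi_k(z_i)\bigr).$$
The summands have disjoint supports. Moreover $\|A-\Id\|\le N\ve_k$, and on $D_i$ we have $|\phi_k-\phi_k(z_i)|\lesssim R_i\le2r_k$. This gives (b). Note also that on $B(z_i,4R_i)$, for $i\in\mathcal I$, we have $\phi_{k+1}=A\phi_k+v_i$ with a constant vector $v_i$.

\smallskip
\emph{Proof of} (c). Let $x\in F'\setminus F_{k+1}$. Then $B(x,\rho_{k+1}(x))$ meets $3B_j$ for some $j\in\mathcal J$. Since $\rho_{k+1}(x)\le r'(x)\le\delta_j+|x-y_j|/100$, we get
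$$|x-y_j|\le5\delta_j,\qquad r_{k+1}(x)\le r'(x)\le2\delta_j.$$
By \eqref{eqincl}, $\phi_{k+1}(x)=A\phi_k(x)+v_i$, where $i=i(j)\in\mathcal I$. As $\|A^{-1}\|\le1$,
$$\bigl|A^{-1}(\phi(x)-v_i)-\phi_k(y_j)\bigr|\le r_{k+1}(x)+\tfrac32|x-y_j|\le10\,\delta_j.$$
That is, $\phi(x)\in v_i+A(50\widehat B_j)$. Now we sum \eqref{eqsuccess} over $i\in\mathcal I$. Since $\Gamma$ is translation invariant and these balls $D_i$ are disjoint, we obtain
$$\Gamma(\phi(F'\setminus F_{k+1}))\lesssim\ve_k^{-N}k^3\,\sigma(U_k).$$
Together with \eqref{eqquick}, this proves (c).
\end{proof}

\section{Proof of Main Theorem}

We first iterate Lemma \ref{lemstep}.

\begin{lemma}\label{lemfinal}
Let $E$ be compact, $\eta>0$ and $0<\ve\le1/2$. There is a smooth map $\phi\in\XX$ such that
$$\|D\phi-\Id\|_\infty\le\ve,\qquad\gamma_s(\phi(E))\lesssim\ve^{-N}\,(\dot C(E)+\eta).$$
\end{lemma}

\begin{proof}
Start with $F_1=E$ and $\phi_1(x)=x$, and apply Lemma \ref{lemstep} repeatedly with
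$$\ve_k=\frac{\ve_0\,\ve}{2C_0\,k^2}.$$
Since $\sum_kC_0\ve_k\le\ve\le1/2$, all the maps satisfy $\|D\phi_k-\Id\|_\infty\le\ve$. So the hypothesis of that lemma holds at each step. Moreover,
$$\sigma(U_k)\le(1-c_0)^{k-1}\|\sigma\|.$$

If $F_k\ne\varnothing$, then \eqref{eqholder} gives $\rho_*^s\lesssim k^3(1-c_0)^{k-1}\|\sigma\|$. Hence $F_n=\varnothing$ for some $n$. Put $\phi=\phi_n$. This map is $2$-Lipschitz, and for $k<n$,
$$|\phi-\phi_{k+1}|\le\sum_{l=k+1}^{n-1}C_0\,\ve_l\,r_l\le r_{k+1}.$$
So Lemma \ref{lemstep} (c) applies to $\phi$ for every $k<n$, and
$$\Gamma(\phi(E))\le\sum_{k<n}\Gamma\bigl(\phi(F_k\setminus F_{k+1})\bigr)\lesssim\ve^{-N}\|\sigma\|\sum_{k\ge1}k^{2N+3}(1-c_0)^{k-1}\lesssim\ve^{-N}\|\sigma\|.$$
Finally, use $\|\sigma\|\le\dot C(E)+\eta$ and Theorem \ref{teoprat}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{teomain}]
As noted in the introduction, the lower bound in (a) and the second assertion in (b) follow from $\gamma_s\gtrsim\dot C$ and the bilipschitz invariance of $\dot C$. If $\dot C(E)>0$, the upper bound in (a) is Lemma \ref{lemfinal} with $\eta=\dot C(E)$.

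Suppose now that $\dot C(E)=0$. Let $\mathcal O_n$ be the interior of
$$\{\phi\in\XX:\ \gamma_s(\phi(E))<1/n\}.$$
We claim that $\mathcal O_n$ is dense in $\XX$. Let $\phi\in\XX$ and $0<\ve\le1/2$. Since $\dot C(\phi(E))=0$, the set $\phi(E)$ has compact neighborhoods of arbitrarily small capacity. By Lemma \ref{lemfinal}, there are such a neighborhood $F$ and a map $\psi\in\XX$ with
$$\|D\psi-\Id\|_\infty\le\ve,\qquad\gamma_s(\psi(F))<1/n.$$
After a translation we may assume that $\psi$ fixes $\phi(0)$. Then the distance from $\psi\circ\phi$ to $\phi$ is at most $\ve\|D\phi\|_\infty$. Also, $\psi(F)$ is a neighborhood of $\psi(\phi(E))$. So every map close enough to $\psi\circ\phi$ sends $E$ into $\psi(F)$, and thus $\psi\circ\phi\in\mathcal O_n$. This proves the claim.

By Baire's theorem, $\bigcap_n\mathcal O_n$ is a dense $G_\delta$ subset of $\XX$, and $\gamma_s(\phi(E))=0$ for each $\phi$ in it. This proves (b). Choosing such a map close to the identity gives (a) in the remaining case $\dot C(E)=0$.
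\end{proof}

\end{document}
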